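\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\fw}{\mathfrak w}
\newcommand{\Mbar}{\overline M}
\newcommand{\op}[2]{\{#1\}_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Hodge symmetry and constraints beyond Virasoro]
{Hodge symmetry and the universal quadratic constraints of Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

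\begin{abstract}
The Virasoro operators of a smooth projective variety are quantized quadratic
Hamiltonians, given by one formula in its Hodge grading and its first Chern
class. We determine all quadratic constraints that are given by one formula in
the Hodge gradings and the Chern classes and that hold for every target.

They form a Lie algebra of dimension $2+\lfloor m^2/4\rfloor$ in each weight
$m\geq0$, generated by the Virasoro operators and their complex conjugates. It
contains an all-genus equation of codimension two whose coefficients are
$(p-q)^3-(p-q)$. Higher Chern classes never occur, and only the string equation
and Hori's equation can be written without the Hodge decomposition. As an
application, if a variety has cohomology of type $(p,q)$ with $|p-q|\geq2$, then
an infinite-dimensional group of $R$-matrices fixes its Gromov--Witten classes
up to numerical equivalence.
\end{abstract}

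\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Virasoro constraints and universal constraints}

Let $X$ be a connected smooth complex projective variety, with total descendant
potential $Z_X=\exp(\sum_g\hbar^{g-1}\mathcal F_g)$. The Virasoro conjecture of
Eguchi--Hori--Xiong and Katz \cite{EHX97,EJX98} has a short statement in
Givental's formalism \cite{Giv01}. On $H^{p,q}(X)$ put
\[
 \mu=p-\tfrac12\dim X,\qquad \bar\mu=q-\tfrac12\dim X,
\]
and let the Chern classes $c_k=c_k(X)$ act by cup product. The operators
\begin{equation}\label{eq:ell}
 \ell_m=z^m\prod_{j=0}^{m}\Big(z\partial_z+\mu+\frac12+\frac{c_1}{z}+j\Big),
 \qquad m\geq-1,
\end{equation}
are infinitesimally symplectic on $H^*(X)(\!(z^{-1})\!)$. The conjecture says
that their quantizations annihilate $Z_X$, with a constant added when $m=0$.

This was known for a point \cite{Wit91,Kon92}, for curves \cite{OP06}, for
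targets with semisimple quantum cohomology \cite{Giv01,Tel12}, and in genus zero
\cite{LT98}. Guo, Zhang and Zhou \cite{GZZ26} obtained the genus-one part for
Fano complete intersections with ambient insertions. A proof for all complete
intersections followed in \cite{OAI26}, and Liu and Wang \cite{LW26} have now
presented a proof for every $X$.

Two questions about \eqref{eq:ell} remain. Are there other constraints of the
same kind, perhaps involving $c_2,c_3,\dots$? And is the Hodge decomposition
really needed, given that $Z_X$ is a symplectic invariant? The following
definition makes both questions precise.

\begin{definition}\label{def:universal}
An infinitesimally symplectic operator $A$ is a \emph{constraint for $X$} if its
quantization satisfies $\widehat AZ_X=cZ_X$ for some $c\in\C$. A \emph{universal
operator} is a noncommutative polynomial, with complex coefficients, in
\[
 z,\quad z^{-1},\quad z\partial_z,\quad\mu,\quad\bar\mu,\quad c_1,\ c_2,\ \dots.
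\]
Two such polynomials are identified if they agree for every $X$. A
\emph{universal constraint} is a universal operator that is a constraint for
every $X$.
\end{definition}

To describe the answer, set
\[
 h=\mu-\bar\mu,\qquad
 D=z\partial_z+\frac{\mu+\bar\mu+1}{2}+\frac{c_1}{z}.
\]
Thus $h=p-q$ on $H^{p,q}(X)$, while $D$ uses only the topological grading. For
$P\in\C[x,y]$ and $m\in\mathbb Z$ write
\[
 \op Pm=z^mP\big(D+\tfrac m2,\,h\big).
\]
We call $m$ the weight. Let $\bar\ell_m$ be the operator \eqref{eq:ell} with
$\bar\mu$ in place of $\mu$. Define
\begin{align*}
 I_m&=\Big\{\op{(y^3-y)\,G}{m}\ :\ \deg G\leq m-2,\quad
        G(-x,-y)=(-1)^mG(x,y)\Big\},\\
 \fw&=\bigoplus_{m\geq-1}\fw_m,\qquad \fw_m=\C\ell_m+\C\bar\ell_m+I_m .
\end{align*}
Here $I_m=0$ for $m\leq1$, and $\dim\fw_m=2+\lfloor m^2/4\rfloor$ for $m\geq0$.
Our main result is the following.

\begin{thm}\label{thm:main}
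\leavevmode
\begin{enumerate}
\item If $X$ satisfies the Virasoro conjecture, then every element of $\fw$ is a
constraint for $X$. For $A\in\fw_m$ with $m\neq0$ one has $\widehat AZ_X=0$.
\item Every universal constraint belongs to $\fw$.
\end{enumerate}
Hence, by \cite[Theorem 1]{LW26}, the universal constraints are exactly the
elements of $\fw$.
\end{thm}

\begin{corollary}\label{cor:topological}
A universal constraint that can be written in terms of $z^{\pm1}$, $z\partial_z$,
the topological grading $\mu+\bar\mu$ and the Chern classes is a linear
combination of $z^{-1}$ and $D$.
\end{corollary}

These two operators give the string equation and Hori's equation.

\begin{remark}
The proofs of parts (1) and (2) and of Corollary~\ref{cor:topological} do not use
\cite{LW26}. That preprint, whose authors state that they have not yet
independently verified its argument, enters only to supply the hypothesis of (1)
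for every $X$. For complete intersections the hypothesis is also the main result
of \cite{OAI26}.
\end{remark}

\begin{remark}
Two enlargements of the Virasoro constraints are classical. Eguchi, Hori and
Xiong found a second family of equations in genus zero \cite{EHX97}. For target
curves, Okounkov and Pandharipande found additional constraints in all genera
that involve the odd classes \cite{OP06}. The operators in $I_m$ are different
from both. They hold in every genus, and they vanish on classes with
$|p-q|\leq1$, so curves do not detect them.
\end{remark}

\subsection{The strategy}

Gromov--Witten invariants are real, but $\ell_m$ is not. So the complex conjugate
$\bar\ell_m$ is a constraint whenever $\ell_m$ is. The span of the two Virasoro
algebras is not closed under the bracket, and the first new element is
\begin{equation}\label{eq:key}
 \ell_2-\bar\ell_2+\tfrac32\,[\ell_1,\bar\ell_1]=(h^3-h)\,z^2 .
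\end{equation}
The derivative in $z$, the class $c_1$ and the dimension of $X$ have all
cancelled. Further brackets with $\ell_1,\bar\ell_1,\ell_2,\bar\ell_2$ produce
every $I_m$.

For the converse we test a universal constraint on three kinds of targets.
Genus-zero invariants of products of projective spaces and abelian varieties
force it to be a combination of operators $\op Pm$. The cup product of an abelian
variety then gives $\deg P\leq m+1$. Finally, Hodge integrals for a point and for
an elliptic curve determine $P$ along the three lines $y=0,\pm1$.

\subsection{The cubic equation}

Write the class of the diagonal as $\Delta=\sum_\alpha\phi_\alpha\otimes\phi^\alpha$,
with $h\phi_\alpha=h_\alpha\phi_\alpha$. Let
$\Gamma=\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)$, with
$h\gamma_i=h_i\gamma_i$. For a polynomial $f$ put
\begin{multline*}
 B^f_{u,w}(\Gamma)_{g,\beta}=\sum_\alpha f(h_\alpha)\Big(
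 \big\langle\Gamma\,\tau_u(\phi_\alpha)\tau_w(\phi^\alpha)\big\rangle_{g-1,\beta}\\
 +\sum\pm\big\langle\Gamma_I\,\tau_u(\phi_\alpha)\big\rangle_{g_1,\beta_1}
 \big\langle\tau_w(\phi^\alpha)\,\Gamma_J\big\rangle_{g_2,\beta_2}\Big).
\end{multline*}
The inner sum runs over ordered splittings of the genus, the curve class and the
insertions, and the sign is defined by $\Gamma=\pm\Gamma_I\Gamma_J$. Unstable
invariants are zero. The constraint \eqref{eq:key} reads
\begin{equation}\label{eq:cubic}
 \sum_{i=1}^n(h_i^3-h_i)\,
 \big\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_i+2}(\gamma_i)\cdots
 \tau_{a_n}(\gamma_n)\big\rangle_{g,\beta}
 =B^{\,y^3-y}_{1,0}(\Gamma)_{g,\beta}.
\end{equation}

Unlike the Virasoro constraints, this equation has coefficients that do not
depend on the exponents $a_i$. It can therefore be stated for the Gromov--Witten
classes $\Omega_{g,n}(\gamma_1,\dots,\gamma_n)$ on $\Mbar_{g,n}$, which we sum
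over $\beta$ with Novikov weights. Call two classes on $\Mbar_{g,n}$
\emph{numerically equivalent} if they have the same integral against every
tautological class.

\begin{thm}\label{thm:R}
Suppose $X$ satisfies the Virasoro conjecture. For each $m\geq2$ let $f_m(y)$ be a
polynomial of degree at most $m+1$, divisible by $y^3-y$, with
$f_m(-y)=(-1)^{m+1}f_m(y)$. Put
\[
 R(z)=\exp\Big(\sum_{m\geq2}f_m(h)z^m\Big).
\]
Then the Givental transform $R\Omega$ is numerically equivalent to $\Omega$, in
every genus and for all insertions.
\end{thm}

For $m\geq2\dim X$, the values $f_m(2),\dots,f_m(\dim X)$ can be prescribed
freely. So these $R$-matrices form an infinite-dimensional group as soon as
$H^{p,q}(X)\neq0$ for some $|p-q|\geq2$. By contrast, the Givental action is free
on semisimple theories \cite{Tel12}.

Theorem~\ref{thm:R} is a numerical statement. We do not prove that $R\Omega=\Omega$
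in cohomology.

\subsection{Plan of the paper}
In \S\ref{sec:algebra} we construct the new constraints and prove
Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:R}. In \S\ref{sec:classification}
we prove Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:topological}.
Appendix~\ref{sec:hodge} contains the two Hodge integral computations used there.

\section{The algebra generated by two Virasoro algebras}\label{sec:algebra}

\subsection{The setup}\label{sec:setup}

Let $H=H^*(X,\C)$, regarded as a super vector space with the Poincar\'e pairing
$\eta$. The space $\cH=H(\!(z^{-1})\!)$ carries the symplectic form
\[
 \omega(f_1,f_2)=\operatorname{Res}_{z=0}\eta\big(f_1(-z),f_2(z)\big)\,dz
\]
and the Lagrangian subspace $\cH_+=H[z]$. We extend scalars to the Novikov ring,
with completion, when needed. The potential $Z_X$ is a formal function of
$\mathbf q=\mathbf t(z)-z\mathbf 1\in\cH_+$.

We use the quantization of \cite{Giv01}, with signs for odd classes as in
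\cite[\S2]{LW26}. Every operator below changes powers of $z$ by a bounded amount,
so $Z_X^{-1}\widehat AZ_X$ and $Z_X^{-1}\widehat A\widehat BZ_X$ are defined
coefficient by coefficient. Three standard facts will be used.

\smallskip\noindent
(Q1) Up to a fixed sign, $[\widehat A,\widehat B]$ differs from
$\widehat{[A,B]}$ by a constant. Hence the constraints for $X$ form a Lie
algebra.

\smallskip\noindent
(Q2) Let $r=f(h)z^m$, where $m\geq1$, $f(0)=0$ and $f(-y)=(-1)^{m+1}f(y)$. Since
$r\mathbf 1=0$, the dilaton shift does not contribute to $\widehat r$. The
equation $\widehat rZ_X=0$ is the system
\begin{equation}\label{eq:r}
 \sum_{i=1}^nf(h_i)\,
 \big\langle\cdots\tau_{a_i+m}(\gamma_i)\cdots\big\rangle_{g,\beta}
 =\frac12\sum_{u+w=m-1}(-1)^wB^f_{u,w}(\Gamma)_{g,\beta}.
\end{equation}

\smallskip\noindent
(Q3) Let $S_t(z)=1+O(z^{-1})$ be the fundamental solution of the quantum
differential equation at $t\in H$. The graph of $d\mathcal F_0$ is a Lagrangian
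cone. It has $T_t=S_t^{-1}\cH_+$ as a tangent space, and it contains a germ of
the linear subspace $zT_t$ \cite{CG07,Giv04}.

\subsection{Symbols}

The operator $h$ commutes with $z$ and $D$, and $Dz=z(D+1)$. Therefore
\begin{equation}\label{eq:bracket}
 \big[\op Pm,\op{P'}k\big]
 =\op{P(x+\tfrac k2,y)\,P'(x-\tfrac m2,y)-P(x-\tfrac k2,y)\,P'(x+\tfrac m2,y)}{m+k}.
\end{equation}
The $\omega$-adjoints of $z,D,h$ are $-z,-D,-h$. So $\op Pm$ is infinitesimally
symplectic if
\begin{equation}\label{eq:parity}
 P(-x,-y)=(-1)^{m+1}P(x,y).
\end{equation}
On abelian varieties $D$ and $h$ are simultaneously diagonal, and their joint
eigenvalues form a Zariski dense subset of $\C^2$. It follows that a universal
operator $\sum_m\op{P_m}{m}$ determines the polynomials $P_m$. It also follows
that \eqref{eq:parity} is necessary for $\op Pm$ to be infinitesimally symplectic
for every $X$.

With $F_m(u)=\prod_{j=0}^m(u+j-\frac m2)$ we have
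\begin{equation}\label{eq:symbols}
 \ell_m=\op{F_m(x+\tfrac y2)}m,\qquad\bar\ell_m=\op{F_m(x-\tfrac y2)}m .
\end{equation}
We shall use the combinations
\begin{align*}
 \mathsf a&=\tfrac12(\ell_1+\bar\ell_1)=\op{x^2+\tfrac14(y^2-1)}1,&
 \mathsf b&=\tfrac12(\ell_1-\bar\ell_1)=\op{xy}1,\\
 \mathsf d&=\tfrac12(\ell_2+\bar\ell_2)=\op{x^3+(\tfrac34y^2-1)x}2 .
\end{align*}

\subsection{Generation}

\begin{proposition}\label{prop:generation}
The Lie algebra $\mathfrak g$ generated by $\ell_1,\bar\ell_1,\ell_2,\bar\ell_2$
contains $I_m$ for all $m\geq2$.
\end{proposition}

\begin{proof}
By \eqref{eq:bracket} and \eqref{eq:symbols},
\[
 [\mathsf a,\mathsf b]=\op{x^2y-\tfrac14y^3}2,\qquad
 \ell_2-\bar\ell_2=\op{3x^2y+\tfrac14y^3-y}2 .
\]
Since $[\mathsf a,\mathsf b]=-\frac12[\ell_1,\bar\ell_1]$, this proves
\eqref{eq:key}. Hence $I_2\subset\mathfrak g$.

Abbreviate $\op{(y^3-y)G}m$ to $(G)_m$. Let $m\geq2$, and assume that
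$I_2,\dots,I_m$ lie in $\mathfrak g$. Let $G$ be homogeneous of degree
$e\leq m-2$, with $e\equiv m\pmod2$. Then \eqref{eq:bracket} gives
\begin{align*}
 [(G)_m,\mathsf b]&=\big(y\,(x\partial_xG-mG)+\cdots\big)_{m+1},\\
 [(G)_m,\mathsf a]&=\big((x^2+\tfrac14y^2)\,\partial_xG-2m\,xG+\cdots\big)_{m+1},
\end{align*}
where the omitted terms have degrees $e-1,e-3,\dots$. For $G=x^iy^j$, the first
leading term is $(i-m)x^iy^{j+1}$. For $G=x^e$, the second is $(e-2m)x^{e+1}$
modulo $y$. Neither coefficient vanishes. So every homogeneous polynomial of
degree $e+1$ is the leading part of some $G'$ with
$(G')_{m+1}\in\mathfrak g\cap I_{m+1}$.

If $m$ is even, these degrees are $1,3,\dots,m-1$. Induction on the degree then
gives $I_{m+1}\subset\mathfrak g$.

If $m$ is odd, the degrees are $2,4,\dots,m-1$, and the same induction applies
once we know that $(1)_{m+1}\in\mathfrak g$. Here $m\geq3$, so $(x)_m$, $(y)_m$
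and $(1)_{m-1}$ lie in $\mathfrak g$. We have the exact formulas
\begin{align*}
 [(y)_m,\mathsf b]&=-m\,(y^2)_{m+1},\\
 [(x)_m,\mathsf a]&=\big((1-2m)x^2+\tfrac14y^2+\tfrac14(m^2-1)\big)_{m+1},\\
 [(1)_{m-1},\mathsf d]&=-(m-1)\big(3x^2+\tfrac34y^2+\tfrac14(m+1)(m-3)\big)_{m+1}.
\end{align*}
The first formula removes $y^2$ from the other two. Their remaining coefficients
have determinant
\[
 \det\begin{pmatrix}1-2m&\frac14(m^2-1)\\[2pt]3&\frac14(m+1)(m-3)\end{pmatrix}
 =-\tfrac12\,m(m+1)(m-2)\neq0 .
\]
Hence $(1)_{m+1}\in\mathfrak g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Complex conjugation on $H$ preserves $\eta$, $\mathbf 1$, $c_1$ and the
Gromov--Witten invariants. It exchanges $H^{p,q}$ with $H^{q,p}$, hence $\mu$
with $\bar\mu$. Conjugating the Virasoro constraints therefore shows that each
$\bar\ell_m$ is a constraint for $X$. By (Q1) and
Proposition~\ref{prop:generation}, so is each element of $\fw$.

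Let $A\in\fw_m$ and $\widehat AZ_X=cZ_X$. We read off $c$ from the coefficient of
$\hbar^0$ in degree zero at $\mathbf t=0$. The genus-zero invariants in this
coefficient are unstable. What remains is the dilaton shift, which contributes a
combination of the invariants $\langle\tau_{m+1-j}(c_1^j)\rangle_{1,0}$. The space
$\Mbar_{1,1}(X,0)$ has virtual dimension one, so $c=0$ unless $m=0$.
\end{proof}

Equation \eqref{eq:cubic} is the case $m=2$, $f=y^3-y$ of \eqref{eq:r}. Indeed
$B^f_{0,1}=-B^f_{1,0}$ for odd $f$, because $\Delta$ is symmetric and
$h\phi^\alpha=-h_\alpha\phi^\alpha$.

\begin{example}
Let $X$ be a surface, and take $\gamma\in H^{2,0}$ and $\gamma'\in H^{0,2}$ with
$\int_X\gamma\gamma'=1$. Consider \eqref{eq:cubic} for
$\Gamma=\tau_1(\gamma)\tau_0(\gamma')\tau_0(\mathbf 1)^4$ in genus zero and degree
zero. The left side is
\[
 6\int_{\Mbar_{0,6}}(\psi_1^3-\psi_1\psi_2^2)=-12 .
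\]
On the right, four splittings with $\gamma$ in the first factor contribute $-12$
each, and six splittings with $\gamma'$ in the first factor contribute $6$ each.
The total is again $-12$.
\end{example}

\subsection{Invariance under $R$-matrices}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
First let $r=f_m(h)z^m$ for a single $m$, so that $r\in I_m$. Up to an overall
sign, the derivative of $e^{sr}\Omega$ at $s=0$ is
\begin{multline*}
 (r\Omega)_{g,n}(\gamma_1,\dots,\gamma_n)
 =\sum_if_m(h_i)\,\psi_i^m\,\Omega_{g,n}(\gamma_1,\dots,\gamma_n)\\
 -\frac12\sum_\xi\xi_*\sum_{u+w=m-1}(-1)^w\psi_+^u\psi_-^w\;
 \Omega_\xi\big(\gamma_1,\dots,\gamma_n,(f_m(h)\otimes1)\Delta\big).
\end{multline*}
Here $\xi$ runs over the gluing maps of one node with ordered branches, and
$\Omega_\xi$ is the Gromov--Witten class, or product of classes, on the source of
$\xi$. We claim that $r\Omega$ is numerically trivial.

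Virtual classes are algebraic, so $S_0$ commutes with $h$, and hence with $r$. The
ancestor potential at $t=0$ is a scalar multiple of $\widehat S_0Z_X$
\cite{KM98,Giv01}. By Theorem~\ref{thm:main}(1) it is an eigenvector of
$\widehat r$, with eigenvalue independent of $\hbar$ and $\mathbf t$. Taking
coefficients with $2g-2+n>0$, we find that $(r\Omega)_{g,n}$ integrates to zero
against every monomial in the $\psi$-classes.

The Givental action preserves the gluing axioms. Since $r\mathbf 1=0$, it also
preserves the unit axiom, with no translation needed \cite[\S2]{PPZ15}.
Differentiating the unit axiom gives
\[
 (r\Omega)_{g,n+1}(\gamma_1,\dots,\gamma_n,\mathbf 1)
 =\pi^*(r\Omega)_{g,n}(\gamma_1,\dots,\gamma_n).
\]
Every monomial in $\psi$- and $\kappa$-classes is a combination of forgetful
pushforwards of $\psi$-monomials. So $r\Omega$ integrates to zero against all such
monomials. Differentiating the gluing axioms shows that the pullback of $r\Omega$
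to a boundary stratum is a sum of products over the vertices, each product having
$r\Omega$ at one vertex. Strata decorated by $\psi$- and $\kappa$-classes span the
tautological ring, and the claim follows.

Now let $r=\sum_mf_m(h)z^m$. Only finitely many terms matter for each $(g,n)$, so
$r\Omega$ is numerically trivial. Write $e^{(s+s')r}\Omega=e^{sr}(e^{s'r}\Omega)$
and differentiate at $s'=0$. This expresses $\frac d{ds}e^{sr}\Omega$ as a sum
over stable graphs with $\psi$-decorations, with $r\Omega$ at one vertex and
$\Omega$ at the others. A tautological class pulls back under a gluing map to a
sum of external products of tautological classes. So each term is numerically
trivial, and the numerical class of $e^{sr}\Omega$ does not depend on $s$.
\end{proof}

\section{Classification of universal constraints}\label{sec:classification}

\subsection{A condition in genus zero}

\begin{lemma}\label{lem:cone}
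If $A$ is a constraint for $X$, then $A(zT_t)\subset z^{-1}T_t$.
\end{lemma}

\begin{proof}
The coefficient of $\hbar^{-1}$ in $Z_X^{-1}\widehat AZ_X$ is, up to a nonzero
factor, the restriction of the quadratic form $\omega(Af,f)$ to the graph of
$d\mathcal F_0$. By (Q3), this form vanishes on $zT_t$. The bilinear form
$\omega(Af_1,f_2)$ is symmetric, so $A(zT_t)$ is $\omega$-orthogonal to $zT_t$.
Since $T_t$ is Lagrangian, the orthogonal complement of $zT_t$ is $z^{-1}T_t$.
\end{proof}

Call an operator $A$ \emph{tame} if $AT_0\subset z^{-N}T_0$ for some integer $N$.
Tame operators form an associative algebra that contains $z^{\pm1}$. By
Lemma~\ref{lem:cone}, it contains all constraints. In particular it contains $D$
and $h$. These are constraints for every $X$, by Hori's equation and the
algebraicity of virtual classes (see \cite{Get99}).

\subsection{Elimination of the Chern classes}

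The next proof adapts the usual uniqueness argument for the $R$-matrix of a
semisimple Frobenius manifold \cite{Giv01}.

\begin{lemma}\label{lem:scalar}
Let $Y$ be a product of projective spaces. If $B\in\End(H^*(Y,\C))[z,z^{-1}]$ is
tame, then $B\in\C[z,z^{-1}]$.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_k$ be the hyperplane classes and $Q_1,\dots,Q_k$ the Novikov
variables. Put $S=S_0$ and $U=SBS^{-1}=\sum_jU_jz^j$. The exponents $j$ that occur
are bounded above, and tameness says that they are bounded below. The quantum
differential equation and the divisor equation give
$zQ_i\partial_{Q_i}S=(H_i*)S-SH_i$. Hence
\begin{equation}\label{eq:U}
 zQ_i\partial_{Q_i}U=[H_i*,\,U]-S\,[H_i,B]\,S^{-1}.
\end{equation}
In particular each $[H_i,B]$ is tame.

Suppose first that $B\neq0$ commutes with all $H_i$. Let $U_j$ be the lowest
nonzero coefficient of $U$. By \eqref{eq:U},
\[
 [H_i*,\,U_j]=0,\qquad Q_i\partial_{Q_i}U_j=[H_i*,\,U_{j+1}].
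\]
The $H_i$ generate the small quantum cohomology ring, so $U_j$ is quantum
multiplication by an element $u$. For $s\geq1$ the two equations give
\[
 Q_i\partial_{Q_i}\tr(U_j^s)=s\tr\big(U_j^{s-1}[H_i*,\,U_{j+1}]\big)=0 .
\]
So the characteristic polynomial of $U_j$ has constant coefficients, and $u$ is
algebraic over $\C$. The small quantum cohomology ring over $\C[[Q]]$ is the power
series ring $\C[[H_1,\dots,H_k]]$, which is a domain. Thus $u\in\C$. Replace $B$
by $B-uz^j$ and repeat. After finitely many steps $U=0$, so $B$ is scalar.

In general, the operators $\operatorname{ad}H_i$ commute and are nilpotent. If
some $[H_i,B]$ is nonzero, take a nonzero iterated commutator of $B$ with the
$H_i$ of maximal length. It is tame and commutes with all $H_i$, so it is scalar.
As a commutator it has trace zero, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:reduction}
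Every universal constraint is a finite sum of universal constraints of the form
$\op Pm$.
\end{proposition}

\begin{proof}
Put $\nu=(\mu+\bar\mu)/2$. Using $D$ in place of $z\partial_z$, write the given
constraint as $A=\sum_jB_jD^j$, where each $B_j$ has the form
\[
 B=\sum_{k,\lambda}z^k\,c_\lambda\,P_{k,\lambda}(\nu,h).
\]
Here $\lambda$ runs over partitions, $c_\lambda=\prod_ic_{\lambda_i}$, and the sum
is finite. For any $X$ the operator $A$ is tame, and conjugation by $z$ shifts $D$
by one. Taking repeated differences shows that the top coefficient $B_j$ is tame.
By descending induction, all $B_j$ are tame.

Fix one of them, $B$, and choose $d\geq1$ at least as large as every $|\lambda|$
that occurs. Take $X=Y\times V$, where $Y=(\mathbb P^d)^d$ and $V$ is an abelian
variety. The Chern classes and the operator $S_0$ of $X$ are those of $Y$,
tensored with the identity of $H^*(V)$. For $0\neq v\in H^{p,q}(V)$, the operator
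$B$ preserves $H^*(Y)\otimes v$. By Lemma~\ref{lem:scalar} it acts there as a
scalar.

The classes $c_\lambda(Y)$ with $|\lambda|\leq d$ are linearly independent. Indeed,
$\ch_1(T_Y),\dots,\ch_d(T_Y)$ are nonzero multiples of the first $d$ power sums of
the $d$ hyperplane classes, and $H^*(Y)$ has no relations in codimension at most
$d$.

Applying $B$ to $1\otimes v$ now shows that $P_{k,\lambda}$ vanishes at the
eigenvalues $(\nu,h)$ of $1\otimes v$ whenever $\lambda\neq\emptyset$. Comparing
with $H_1\otimes v$ shows that $P_{k,\emptyset}(\nu+1,h)=P_{k,\emptyset}(\nu,h)$ at
the same point. As $V$ and $v$ vary, these points are Zariski dense in $\C^2$. So
$B$ is a polynomial in $z^{\pm1}$ and $h$.

Thus $A=\sum_m\op{P_m}m$. The summands are eigenvectors of $\operatorname{ad}D$
with distinct eigenvalues $m$. By (Q1), each of them is a universal constraint.
\end{proof}

\subsection{The degree bound}

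\begin{proposition}\label{prop:degree}
If $P\neq0$ and $\op Pm$ is a universal constraint, then $\deg P\leq m+1$. In
particular $m\geq-1$.
\end{proposition}

\begin{proof}
Let $e=\deg P$, and let $P^{\rm top}$ be the homogeneous part of degree $e$.
Suppose $e>m+1$. By \eqref{eq:parity} we have $e\geq m+3$.

Let $X=V\times V'$, where $V$ and $V'$ are abelian varieties of dimension $2e+2$.
Let $u\in H^{2,2}(V)$ be the square of an ample class, and let
$\sigma\in H^{2,0}(V')$ be a nondegenerate two-form. The classes $u^i\sigma^{e-i}$,
for $0\leq i\leq e$, are linearly independent.

Put $t=\varepsilon(u+\sigma)$, with $\varepsilon$ a formal parameter. Since $X$ has
no rational curves, $T_t=e^{-t/z}\cH_+$. The operator $h$ is a derivation of the
cup product, and $D$ is a derivation plus a constant. Therefore
\[
 e^{t/z}De^{-t/z}=D-\frac{\varepsilon u}z,\qquad
 e^{t/z}he^{-t/z}=h-\frac{2\varepsilon\sigma}z .
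\]
It follows that
\[
 e^{t/z}\,\op Pm\big(ze^{-t/z}\big)
 =(-\varepsilon)^eP^{\rm top}(u,2\sigma)\,z^{m+1-e}+\text{higher powers of }z .
\]
The displayed coefficient is nonzero, and $m+1-e\leq-2$. But
Lemma~\ref{lem:cone} says that the left side lies in $z^{-1}\cH_+$. This is a
contradiction.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Propositions~\ref{prop:reduction} and~\ref{prop:degree}, it is enough to treat
a universal constraint $\op Pm$ with $m\geq-1$ and $\deg P\leq m+1$. If $m=-1$, it
is a multiple of $\ell_{-1}$.

Let $m\geq0$. The coefficients of $x^{m+1}$ and $x^my$ in $F_m(x\pm\frac y2)$ are
$1$ and $\pm\frac{m+1}2$. Subtract a combination of $\ell_m$ and $\bar\ell_m$ so
that these two coefficients of $P$ vanish. The monomial $x^m$ is excluded by
\eqref{eq:parity}. Thus
\[
 \deg_xP\leq m-1 .
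\]
The new operator $\op Pm$ is still a constraint for a point and for an elliptic
curve, because both satisfy the Virasoro conjecture \cite{Kon92,OP06}. We must
show that $y^3-y$ divides $P$. By \eqref{eq:bracket},
\begin{equation}\label{eq:difference}
 \big[z^{-1},\op Pm\big]=\op{P(x+\tfrac12,y)-P(x-\tfrac12,y)}{m-1}.
\end{equation}

Suppose that $P(x,0)$ is nonzero of degree $j$. For a point $h=0$. Applying
\eqref{eq:difference} $j$ times shows that $z^k$ is a constraint for a point, where
$k=m-j\geq1$. By \eqref{eq:parity}, $k$ is odd. This contradicts
Lemma~\ref{lem:point}. So $P(x,0)=0$.

Suppose next that $P(x,1)$ is nonzero of degree $j$, and again put $k=m-j\geq1$.
On an elliptic curve, the $j$-fold bracket \eqref{eq:difference} vanishes on even
classes. It acts on $H^{1,0}$ as $cz^k$ with $c\neq0$, and by \eqref{eq:parity} it
acts on $H^{0,1}$ as $(-1)^{k+1}cz^k$. So $h^{k+1}z^k$ is a constraint for an
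elliptic curve. This contradicts Lemma~\ref{lem:curve}.

Hence $P(x,1)=0$, and $P(x,-1)=0$ by \eqref{eq:parity}. Therefore $\op Pm\in I_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:topological}]
For such a constraint, the polynomials $P_{k,\lambda}$ in the proof of
Proposition~\ref{prop:reduction} do not involve $h$. So each homogeneous component
has the form $\op{P(x)}m$, and it lies in $\fw_m$. For $m=-1$ and $m=0$ it is a
multiple of $z^{-1}$ and of $D$, respectively.

Let $m\geq1$, and write $\op Pm\equiv a\ell_m+b\bar\ell_m$ modulo $I_m$. Setting
$y=0$ and $y=1$ gives
\[
 P(x)=(a+b)F_m(x)=aF_m(x+\tfrac12)+bF_m(x-\tfrac12).
\]
The coefficient of $x^m$ gives $a=b$. The coefficient of $x^{m-1}$ gives
$(a+b)\,m(m+1)/8=0$. So $P=0$.
\end{proof}

\begin{remark}
Equation \eqref{eq:cubic} does not follow from the axioms of a cohomological field
theory, the constraints $\ell_m$ and invariance under a grading $h$. To see this,
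take the theory of an elliptic curve with its usual $\mu$, and replace $h$ by
$3h$. All the listed properties persist. But \eqref{eq:cubic} would then say that
$24hz^2$ is a constraint, which Lemma~\ref{lem:curve} excludes. The conjugate
Virasoro algebra is essential.
\end{remark}

\appendix
\section{Two Hodge integral computations}\label{sec:hodge}

Let $\mathbb E$ be the Hodge bundle and $\lambda_i=c_i(\mathbb E)$.

\begin{lemma}\label{lem:point}
For odd $k\geq1$, the operator $z^k$ is not a constraint for a point.
\end{lemma}

\begin{proof}
Write $k=2g-1$. By Mumford's formula, $Z^{-1}\widehat{z^k}Z$ is a nonzero multiple
of the generating series of the integrals
$\int\ch_k(\mathbb E)\prod_i\psi_i^{a_i}$ \cite{FP00,Giv01}. The class
$\ch_{2g-1}(\mathbb E)$ in genus $g$ is a nonzero multiple of
$\lambda_g\lambda_{g-1}$. By \cite{Fab99},
\[
 \int_{\Mbar_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}
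 =\frac{1}{2^{2g-1}(2g-1)!!}\,\frac{|B_{2g}|}{2g}\neq0,
\]
where $B_{2g}$ is the Bernoulli number. So the series is not constant.
\end{proof}

\begin{lemma}\label{lem:curve}
For $k\geq1$, the operator $h^{k+1}z^k$ is not a constraint for an elliptic curve.
\end{lemma}

\begin{proof}
Suppose it is a constraint. The operator $\mathsf b$ is a constraint for the curve
by \cite{OP06} and complex conjugation, and
\[
 [h^{k+1}z^k,\mathsf b]=-k\,h^{k+2}z^{k+1}.
\]
So we may assume that $k=2g-1$ is odd. Then $h^{k+1}=h^2$ is the projection onto
the odd classes.

Choose $\gamma\in H^{1,0}$ and $\gamma'\in H^{0,1}$ with $\int\gamma\gamma'=1$. We
evaluate \eqref{eq:r} for $f=y^2$, $m=k$ and
$\Gamma=\tau_0(\gamma)\tau_0(\gamma')$, in genus $g$ and degree zero. The
degree-zero virtual class in genus $j$ is $(-1)^j\lambda_j$. For $j\geq1$ put
\[
 b_j=\int_{\Mbar_{j,2}}\psi_1^{2j-1}\lambda_j
 =\int_{\Mbar_{j,1}}\psi_1^{2j-2}\lambda_j .
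\]
These numbers are positive, because $1+\sum_jb_js^{2j}=(s/2)/\sin(s/2)$
\cite{FP00}.

The left side of \eqref{eq:r} is $2(-1)^gb_g$. On the right side, the term of
genus $g-1$ contains a product of four odd classes, so it vanishes. A splitting
contributes only if it separates $\gamma$ from $\gamma'$, both genera are
positive, $u=2g_1-1$ and $w=2g_2-1$. Then $(-1)^w=-1$, and contraction with the
diagonal gives $\int\gamma\gamma'=1$. The two orderings cancel the factor
$\frac12$. So \eqref{eq:r} becomes
\[
 2b_g=-\sum_{\substack{g_1+g_2=g\\ g_1,g_2\geq1}}b_{g_1}b_{g_2},
\]
which contradicts positivity.
\end{proof}

\begin{thebibliography}{EHX97}

\bibitem[CG07]{CG07} T.~Coates and A.~Givental,
\emph{Quantum Riemann--Roch, Lefschetz and Serre},
Ann. of Math. \textbf{165} (2007), 15--53.

\bibitem[EHX97]{EHX97} T.~Eguchi, K.~Hori and C.-S.~Xiong,
\emph{Quantum cohomology and Virasoro algebra},
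Phys. Lett. B \textbf{402} (1997), 71--80.

\bibitem[EJX98]{EJX98} T.~Eguchi, M.~Jinzenji and C.-S.~Xiong,
\emph{Quantum cohomology and free-field representation},
Nuclear Phys. B \textbf{510} (1998), 608--622.

\bibitem[Fab99]{Fab99} C.~Faber,
\emph{A conjectural description of the tautological ring of the moduli space of
curves}, in Moduli of curves and abelian varieties, Vieweg, 1999, 109--129.

\bibitem[FP00]{FP00} C.~Faber and R.~Pandharipande,
\emph{Hodge integrals and Gromov--Witten theory},
Invent. Math. \textbf{139} (2000), 173--199.

\bibitem[Get99]{Get99} E.~Getzler,
\emph{The Virasoro conjecture for Gromov--Witten invariants},
Contemp. Math. \textbf{241} (1999), 147--176.

\bibitem[Giv01]{Giv01} A.~Givental,
\emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians},
Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem[Giv04]{Giv04} A.~Givental,
\emph{Symplectic geometry of Frobenius structures},
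in Frobenius manifolds, Vieweg, 2004, 91--112.

\bibitem[GZZ26]{GZZ26} S.~Guo, Q.~Zhang and Y.~Zhou,
\emph{Wall-crossing formula and genus-one Virasoro conjecture for Fano complete
intersections}, arXiv:2608.29870.

\bibitem[Kon92]{Kon92} M.~Kontsevich,
\emph{Intersection theory on the moduli space of curves and the matrix Airy
function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem[KM98]{KM98} M.~Kontsevich and Yu.~Manin,
\emph{Relations between the correlators of the topological sigma-model coupled to
gravity}, Comm. Math. Phys. \textbf{196} (1998), 385--398.

\bibitem[LT98]{LT98} X.~Liu and G.~Tian,
\emph{Virasoro constraints for quantum cohomology},
J. Differential Geom. \textbf{50} (1998), 537--590.

\bibitem[LW26]{LW26} X.~Liu and C.~Wang,
\emph{An AI-generated proof of Virasoro conjecture for Gromov--Witten invariants},
arXiv:2612.22837.

\bibitem[OP06]{OP06} A.~Okounkov and R.~Pandharipande,
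\emph{Virasoro constraints for target curves},
Invent. Math. \textbf{163} (2006), 47--108.

\bibitem[Ope26]{OAI26} OpenAI,
\emph{Virasoro constraints for projective complete intersections},
preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[PPZ15]{PPZ15} R.~Pandharipande, A.~Pixton and D.~Zvonkine,
\emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures},
J. Amer. Math. Soc. \textbf{28} (2015), 279--309.

\bibitem[Tel12]{Tel12} C.~Teleman,
\emph{The structure of 2D semi-simple field theories},
Invent. Math. \textbf{188} (2012), 525--588.

\bibitem[Wit91]{Wit91} E.~Witten,
\emph{Two-dimensional gravity and intersection theory on moduli space},
Surveys in Differential Geometry \textbf{1} (1991), 243--310.

\end{thebibliography}
\end{document}
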